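\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\bm{X}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\W}{\bm{W}}
\newcommand{\U}{\bm{U}}
\newcommand{\V}{\bm{V}}
\newcommand{\F}{\bm{F}}
\newcommand{\be}{\bm{e}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\ff}{\bm{f}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bze}{\bm{\zeta}}
\newcommand{\bph}{\bm{\phi}}
\newcommand{\p}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Hn}[2]{\lVert #1\rVert_{H^{#2}}}
\newcommand{\Ln}[2]{\lVert #1\rVert_{L^{#2}}}
\newcommand{\LN}{\mc{L}_{\epsilon,\rm NtD}}
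\newcommand{\LB}{\overline{\mc{L}}_\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\allowdisplaybreaks

\begin{document}
\title[An elastic filament in Stokes flow]{An elastic filament in Stokes flow: existence up to near contact and sharp convergence to resistive force theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the slender body free boundary problem, in which a closed, inextensible elastic filament of radius $\epsilon$ is coupled to the 3D Stokes equations in its exterior. For any $\delta>0$ and all small $\epsilon$, we show that the solution exists and is unique until two strands come within distance $\delta\epsilon$ of each other. If this never happens, the filament converges to an elastica. Both alternatives occur. We also prove that, as $\epsilon\to0$, the solution converges in the energy space to the resistive force theory evolution at the rate $\abs{\log\epsilon}^{-1}$, and that this rate is optimal. Global existence, and convergence at the rate $\abs{\log\epsilon}^{-1/2}$, were previously obtained by Ohm for a model retaining only the principal part of the fluid coupling. Our sharp rate holds for that model as well.
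\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study the motion of a thin elastic loop in a Stokes fluid filling $\R^3$. The loop has radius $0<\epsilon\ll1$ and centerline $\X(s,t)$, where $s\in\T=\R/\mathbb Z$ is arclength. Throughout, we write $\lambda=\abs{\log\epsilon}$ and use the time variable obtained by multiplying physical time by $\lambda$. The centerline then satisfies
\begin{equation}\label{eq:evol}
\X_t=-\lambda^{-1}\mc L_\epsilon(\X)[\F]\,,\qquad \F=(\X_{sss}-\tau\X_s)_s\,,\qquad \abs{\X_s}=1\,.
\end{equation}
Here $\tau$ is the tension, which is determined by the constraint, and the force-to-velocity map $\mc L_\epsilon$ describes the fluid. Equation \eqref{eq:evol} is a gradient flow of the bending energy $E(\X)=\frac12\int_\T\abs{\X_{ss}}^2\,ds$. Its equilibria, the curves with $\F=0$ for some $\tau$, are the closed elasticae.

Three choices of $\mc L_\epsilon$ will concern us. The simplest is resistive force theory, a local drag law, for which Albritton and Ohm \cite{AO} proved global well-posedness and convergence to elasticae. The most detailed is the slender body Neumann-to-Dirichlet (NtD) map $\LN$ of Mori, Ohm, and Spirn \cite{MOS}, which requires solving the Stokes equations outside the filament. With this map, \eqref{eq:evol} is the \emph{slender body free boundary problem}. Ohm \cite{Ohm25} showed that it is locally well-posed in the little H\"older space $h^{4,\alpha}$, on a time interval depending on $\epsilon$.

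The third choice, $\LB$, was introduced by Ohm in \cite{Ohm26}. It applies the symbol of the NtD map for a straight cylinder to a curved filament. The two main theorems of \cite{Ohm26} state that this model is globally well-posed, and that it converges to resistive force theory in $L^\infty_tH^2_s$ at the rate $\lambda^{-1/2}$. That paper lists global well-posedness and convergence to equilibrium for the full problem as open, and suggests that solutions should be global as long as the large-scale geometry is controlled.

Our purpose is to prove both theorems for the full problem, and to find the true rate. (I.) We show that near contact of two strands, on the scale of the radius, is the only obstruction to global existence and convergence to equilibrium. (II.) We show that both $\LN$ and $\LB$ produce resistive force theory dynamics with an error $O(\lambda^{-1})$, and that this order cannot be improved.

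\subsection{The force-to-velocity maps}
Let $\P=\X_s\otimes\X_s$ and $\P^\perp={\bf I}-\P$. Resistive force theory is the choice $\mc L_\epsilon=\lambda M^0_{\X}$, where
\[
M^0_{\X}=\frac1{2\pi}\P+\frac1{4\pi}\P^\perp\,,\qquad R^0_{\X}:=(M^0_{\X})^{-1}=2\pi\P+4\pi\P^\perp\,.
\]
The corresponding solution of \eqref{eq:evol} does not depend on $\epsilon$. We denote it by $\Y$, and its tension and force by $\tau_Y$ and $\F_Y$.

To define the NtD map, suppose that the tube
\[
\Sigma=\Sigma(\X)=\{\X(s)+\bxi\,:\,\bxi\perp\X_s(s),\ \abs{\bxi}<\epsilon\}
\]
is embedded, and let $\Omega=\R^3\setminus\overline\Sigma$. Let $D^{1,2}(\Omega)=\{\bu\in L^6:\nabla\bu\in L^2\}$, and let $D^{1,2}_0(\Omega)$ be the subspace with zero trace. Given a line force $\ff$, the slender body boundary value problem \cite{MOS} asks for a divergence-free $\bu\in D^{1,2}(\Omega)$ whose trace on $\p\Sigma$ is a function $\V(s)$ of arclength alone, such that
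\begin{equation}\label{eq:weak}
\frac12\int_\Omega(\nabla\bu+\nabla\bu^{\rm T}):(\nabla\bv+\nabla\bv^{\rm T})\,d\bx=\int_\T\ff\cdot\bv|_{\p\Sigma}\,ds
\end{equation}
for all $\bv$ in the same class. Then $\LN[\ff]=\V$.

Finally, the map of \cite{Ohm26} is $\LB=\P\,T_{m^{\rm t}_\epsilon}\P+\P^\perp T_{m^{\rm n}_\epsilon}\P^\perp$, where $T_m$ is the Fourier multiplier with symbol $m$. Here $m^{\rm t}_\epsilon(0)=\lambda/2\pi$, $m^{\rm n}_\epsilon(0)=\lambda/4\pi$, and for $k\ne0$,
\begin{equation}\label{eq:mult}
m^{\rm t}_\epsilon(k)=\frac{2K_0K_1+z(K_0^2-K_1^2)}{4\pi zK_1^2}\,,\qquad
m^{\rm n}_\epsilon(k)=\frac{2K_0K_1K_2+z(K_1^2(K_0+K_2)-2K_0^2K_2)}{2\pi z(4K_1^2K_2+zK_1(K_1^2-K_0K_2))}\,,
\end{equation}
with the modified Bessel functions $K_j$ evaluated at $z=2\pi\epsilon\abs k$.

\subsection{Main theorem statements}
Curves are closed and have unit speed unless stated otherwise. Fix an energy bound $E_0$ and let $\ell=(200E_0)^{-1}$. If $E(\X)\le E_0$, then $\X_s$ varies by at most $\frac1{10}$ on any arc of length $\ell$. The distance between different strands is therefore measured by
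\[
\sep(\X)=\min\{\abs{\X(s)-\X(s')}\,:\,\abs{s-s'}\ge\ell\}\,,
\]
and the gap between their surfaces is $\sep(\X)-2\epsilon$. By a \emph{solution} of the free boundary problem on $[0,T]$ we mean a pair
\[
\X\in W^{1,6}_tH^{1/2}_s\cap L^6_tH^{7/2}_s\,,\qquad \tau\in L^6_tH^{1/2}_s\,,
\]
such that $\Sigma(\X(t))$ is embedded for all $t$ and \eqref{eq:evol} holds for a.e.\ $t$. Such an $\X$ is continuous in time with values in $C^2(\T)$; see section \ref{subsec:LWP}.

\begin{theorem}[Well-posedness up to near contact]\label{thm:GWP}
Let $\mc L_\epsilon=\LN$. Given $E_0\ge2\pi^2$ and $0<\delta\le1$, there is $\epsilon_0>0$ such that the following holds for $0<\epsilon<\epsilon_0$. Suppose that $\X^{\rm in}\in H^{7/2}(\T)$ satisfies
\[
E(\X^{\rm in})\le E_0\,,\qquad \Hn{\X^{\rm in}_{ss}}{3/2}\le\epsilon^{-3/2}\,,\qquad \sep(\X^{\rm in})>(2+\delta)\epsilon\,.
\]
Then there is $T_*\in(0,\infty]$ such that \eqref{eq:evol} has a unique solution with data $\X^{\rm in}$ on every bounded interval $[0,T]$ with $T\le T_*$. For $t<T_*$ it satisfies $\sep(\X)>(2+\delta)\epsilon$ and $\Ln{\X_{ss}}\infty\le\epsilon^{-9/10}$. Moreover, one of the following holds:
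\begin{itemize}
\item[(a)] $T_*<\infty$ and $\sep(\X(T_*))=(2+\delta)\epsilon$;
\item[(b)] $T_*=\infty$, and as $t\to\infty$, $\X(t)$ converges in $H^2(\T)$ to an embedded elastica with the knot type of $\X^{\rm in}$.
\end{itemize}
\end{theorem}

Any fixed embedded curve in $H^{7/2}$ satisfies the hypotheses for small $\epsilon$. Note that $\epsilon_0$ does not depend on a chord-arc constant. In \cite{Ohm25}, the problem is posed for curves whose normal coordinates extend to radius $4\epsilon$, and Theorem \ref{thm:GWP} continues the solution through that entire range.

Both alternatives occur. Let $\varpi^*=28.109\ldots$ be the constant of \cite{Miura}, so that the figure-eight elastica has energy $2\varpi^*\approx56.2$. For comparison, the circle has energy $2\pi^2\approx19.7$.

\begin{corollary}[Global existence and near contact]\label{cor:alt}
Fix an embedded $\X^{\rm in}\in H^{7/2}(\T)$ and $0<\delta\le1$, let $E_0=E(\X^{\rm in})$, and let $\epsilon$ be sufficiently small. If $E_0<2\varpi^*$, then {\rm(b)} holds. If $\X^{\rm in}$ is neither an unknot nor a torus knot, then {\rm(a)} holds.
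\end{corollary}

We do not decide whether the surfaces can actually touch in finite time. That question concerns lubrication at gaps much smaller than $\epsilon$, where our estimates degenerate.

We turn to the limit $\epsilon\to0$. For $\mc L_\epsilon=\LB$, we let $\X$ be the global solution given by \cite[Theorem 1.1]{Ohm26}. It belongs locally in time to $C_tH^2_s\cap L^2_tH^{7/2}_s$, has $\X_t,\tau\in L^2_tH^{1/2}_s$, and has nonincreasing energy.

\begin{theorem}[Convergence to resistive force theory]\label{thm:conv}
Let $\X^{\rm in}\in H^4(\T)$ and $0<T<\infty$, and let $\Y$ be the resistive force theory solution with data $\X^{\rm in}$. Suppose either that $\mc L_\epsilon=\LB$, or that $\mc L_\epsilon=\LN$ and $\Y(t)$ is embedded for $0\le t\le T$. Then for all small $\epsilon$, the solution $\X$ of \eqref{eq:evol} with data $\X^{\rm in}$ exists on $[0,T]$, and
\[
\norm{\X-\Y}_{L^\infty_tH^2_s}+\norm{\X-\Y}_{L^2_tH^{7/2}_s}+\norm{\X_t-\Y_t}_{L^2_tL^2_s}+\norm{\tau-\tau_Y}_{L^2_tH^{1/2}_s}\le\frac{C}{\abs{\log\epsilon}}\,,
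\]
where $C$ depends only on $\X^{\rm in}$ and $T$.
\end{theorem}

The rate is attained even in a much weaker norm. Write $\abs{\X}_\star=\inf_{s\ne s'}\abs{\X(s)-\X(s')}/\abs{s-s'}$.

\begin{theorem}[Optimality]\label{thm:opt}
In the setting of Theorem \ref{thm:conv}, we have
\[
\liminf_{\epsilon\to0}\,\abs{\log\epsilon}\,\norm{\X-\Y}_{L^2_tL^2_s}>0
\]
in each of the following cases:
\begin{itemize}
\item[(i)] $\mc L_\epsilon=\LB$ and $\X^{\rm in}$ is not an elastica;
\item[(ii)] $\mc L_\epsilon=\LN$, $\Hn{\X^{\rm in}_{ss}}1\le K$, $\abs{\X^{\rm in}}_\star\ge m>0$, and $\Ln{\X^{\rm in}_{ssss}}2$ exceeds a constant depending only on $K$ and $m$.
\end{itemize}
\end{theorem}

Case (i) covers every solution that moves. It confirms the expectation in \cite{Ohm26} that the rate $\lambda^{-1}$ obtained there in $L^2_t\dot H^{7/2}_s$ is optimal. Data as in (ii) are obtained by smoothly approximating any embedded curve in $H^3\setminus H^4$.

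\subsection{Connection with earlier work}
The local theory of \cite{Ohm25} rests on extracting the principal symbol of $\LN$. We work instead with the quadratic form of its inverse, the viscous dissipation. This form is defined by a minimization, so it can be estimated with test fields. The basic tools are trace and divergence estimates with explicit dependence on $\epsilon$. Such estimates were proved in \cite{MOS} with constants depending on the maximal curvature and on $\abs{\X}_\star$. We need versions which depend only on the energy and survive when strands are $O(\epsilon)$ apart.

With these, we freeze the form and solve \eqref{eq:evol} for a time of order $\epsilon^5$, starting from any curve whose dissipation rate is at most $\epsilon^{-5}$. The energy identity then supplies a later time at which the same bound holds, so the step can be repeated. Our control of $\X_{sss}$ through $\X_{sss}-\tau\X_s$ is adapted from \cite{AO,Ohm26}, where it is traced to work of Koiso and Oelz. The use of a \L ojasiewicz inequality follows \cite{AO}.

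For Theorem \ref{thm:conv}, we measure the consistency error in the norm dual to the dissipation, and test the difference of the equations with $\X_t-\Y_t$. The static error estimate of \cite{MOS} is used only for Theorem \ref{thm:opt}. For rigid filaments, convergence of the Stokes dynamics to a local drag law is due to H\"ofer, Prange, and Sueur \cite{HPS}. See also \cite{Zhou} for inextensible filaments in a planar Stokes fluid.

\section{Resistance bounds and energetics}\label{sec:res}
In sections \ref{sec:res} and \ref{sec:GWP}, we take $\mc L_\epsilon=\LN$. Constants $c,C>0$ depend only on $E_0$ and $\delta$, and $\epsilon$ is small depending on the same quantities.

\subsection{Tube geometry}
We call $\X\in C^2(\T)$ \emph{admissible} if
\[
E(\X)\le E_0\,,\qquad \epsilon\Ln{\X_{ss}}\infty\le\tfrac1{20}\,,\qquad \sep(\X)\ge(2+\delta)\epsilon\,.
\]
Let $\Gamma=\X(\T)$. Since $\abs{\X(s)-\X(s')}\ge0.9\abs{s-s'}$ for $\abs{s-s'}\le\ell$, we have:
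\begin{equation}\label{eq:arcs}
\text{the part of $\Gamma$ in any ball of radius $\rho$ is covered by $C$ arcs of length $3\rho$.}
\end{equation}
We call $h\ge\delta\epsilon/2$ a \emph{collar width} for $\X$ if $(\epsilon+h)\Ln{\X_{ss}}\infty\le\frac12$ and the representation $\bx=\X(s)+\bxi$, $\bxi\perp\X_s(s)$, is unique for $\abs{\bxi}<\epsilon+h$. In this region $s$ and $\bxi$ are $C^1$ functions of $\bx$, and
\[
r:=\abs{\bxi}=\dist(\bx,\Gamma)\,,\qquad \nabla s=\X_s/J\,,\qquad d\bx=J\,d\bxi\,ds\,,\qquad J=1-\bxi\cdot\X_{ss}\in[\tfrac12,\tfrac32]\,.
\]
Note that $\epsilon+h<\frac1{12}$, because $\Ln{\X_{ss}}\infty\ge2\pi$.

Every admissible curve has collar width $\delta\epsilon/2$. Indeed, two representations of a point $\bx$ would give $\abs{\X(s)-\X(s')}<(2+\delta)\epsilon$, hence $\abs{s-s'}\le10\epsilon/3$. Between $s$ and $s'$ we then have $\abs{\bx-\X}\le5\epsilon$, so $\abs{\bx-\X}^2$ is strictly convex there and cannot have two critical points.

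\begin{lemma}[Divergence equation]\label{lem:div}
If $\X$ is admissible, then for each $q\in L^2(\Omega)$ there is $\bw\in D^{1,2}_0(\Omega)$ with $\dv\bw=q$ and $\Ln{\nabla\bw}2\le C\Ln q2$.
\end{lemma}

\begin{proof}
A bounded domain $O$ is a John domain with constant $c$ if every point can be joined to a fixed center by a unit speed path $\gamma$ with $\dist(\gamma(t),\p O)\ge ct$. On such a domain, every $q\in L^2$ of mean zero is the divergence of some $\bw\in H^1_0$ with $\Ln{\nabla\bw}2\le C(c)\Ln q2$; see \cite{ADM,DRS}. Let $B_\rho$ denote the ball of radius $\rho$ about $\X(0)$, so that $\Sigma\subset B_{3/4}$. We show that $O=B_2\setminus\overline\Sigma$ is a John domain with a uniform constant.

Given $\by\notin\Gamma$, let $\bm\omega=(\X-\by)/\abs{\X-\by}$. This spherical curve has length at most $\int\abs{\X_{ss}}\le(2E_0)^{1/2}$, a classical fact (see \cite{EWW}). To check it, let $\varphi$ be the angle between $\X_s$ and $\bm\omega$. Differentiating $\cos\varphi=\X_s\cdot\bm\omega$ gives $\abs{\bm\omega_s}\le\abs{\X_{ss}}-\varphi_s$ a.e., and we integrate over $\T$. By comparing areas on the sphere, we find a unit vector $\bn$ whose angle with every $\bm\omega(s)$ is bounded below in terms of $E_0$. Thus, for some $\alpha=\alpha(E_0)\in(0,1)$,
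\[
\dist(\by+t\bn,\Gamma)\ge\alpha\max\{t,\dist(\by,\Gamma)\}\qquad\text{for }t\ge0\,.
\]
If $\dist(\by,\Gamma)\ge2\epsilon/\alpha$, the distance from $\by+t\bn$ to $\Sigma$ is at least half of this. For such $\by\in B_1$, we obtain the required path by following the ray to $\p B_1$ and continuing in the shell $B_2\setminus\overline{B_{3/4}}$. Points outside $B_1$ use only the shell.

It remains to treat $\bx\in O$ with $\dist(\bx,\Gamma)<2\epsilon/\alpha$. Let $\rho=(1+\delta/4)\epsilon$. If $r<\rho$, we first move radially out to $r=\rho$. Call the resulting point $\bx'$. By \eqref{eq:arcs}, the $2\epsilon/\alpha$-neighborhood of $\Gamma$ has volume at most $CL\epsilon^3$ in the ball of radius $L\epsilon$ about $\bx'$, for $L\ge1$. Hence there is a point $\by$ outside this neighborhood with $\abs{\by-\bx'}\le C\epsilon$. Join $\bx'$ to $\by$ by a segment, and replace each maximal subsegment inside $\{r<\rho\}$ by a path on $\{r=\rho\}$ with the same endpoints. In the coordinates of a parallel frame, which are locally uniformly bi-Lipschitz, this surface is a round cylinder. So the replacement multiplies lengths by at most $C$. The new path has length at most $C\epsilon$ and stays at distance $\delta\epsilon/4$ or more from $\Sigma$. Continuing from $\by$ as before proves the John property.

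Now extend $q$ by zero and let $\bw_1=\chi\nabla\Delta^{-1}q$, where $\chi$ is smooth, vanishes on $B_1$, and equals one outside $B_{3/2}$. Then $\Ln{\nabla\bw_1}2\le C\Ln q2$, and $q-\dv\bw_1$ is supported in $\overline O$ with mean zero. We finish by solving the divergence equation in $O$.
\end{proof}

\subsection{The resistance form}
For $\V\in H^{1/2}(\T)$, define
\begin{equation}\label{eq:form}
a_{\X}(\V,\V)=\lambda\min\Big\{\int_\Omega\abs{\nabla\bv}^2\,d\bx\ :\ \bv\in D^{1,2}(\Omega),\ \dv\bv=0,\ \bv|_{\p\Sigma}=\V(s)\Big\}\,.
\end{equation}
Let $a_{\X}(\U,\V)=\langle R_{\X}\U,\V\rangle$ be the associated symmetric form, where $\langle\cdot,\cdot\rangle$ is the $L^2(\T)$ pairing. We write $\norm{\V}_{\X}=a_{\X}(\V,\V)^{1/2}$, and $\norm{\ff}_{\X,*}$ for the dual norm.

\begin{lemma}[Two-sided bounds]\label{lem:bounds}
If $\X$ is admissible with collar width $h$, then
\begin{equation}\label{eq:bounds}
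c\big(\Ln\V2^2+\epsilon\Hn\V{1/2}^2\big)\le\norm\V_{\X}^2\le\frac{C\lambda}{\log(1+h/\epsilon)}\Hn\V{1/2}^2\,.
\end{equation}
The minimizer $\bv$ in \eqref{eq:form} extends to $\widetilde\bv\in D^{1,2}(\R^3)$ with $\norm{\nabla\widetilde\bv}_{L^2(\R^3)}\le C\norm{\nabla\bv}_{L^2(\Omega)}$.
\end{lemma}

\begin{proof}
Let $\V^\rho=e^{-\rho\abs{\p_s}}\V$ and $\mu=\log(1+h/\epsilon)\ge c$, and set
\begin{equation}\label{eq:eta}
\eta=\mu^{-1}\log^+\big((\epsilon+h)/r\big)\,.
\end{equation}
Then $\int_\epsilon^{\epsilon+h}(\eta')^2r\,dr=\mu^{-1}$ and $r\eta^2\le C\mu^{-2}$. The field $\eta(r)\V^{r-\epsilon}(s)$ therefore has Dirichlet integral at most $C\mu^{-1}\Hn\V{1/2}^2$. Removing its divergence by Lemma \ref{lem:div} gives the upper bound.

For the lower bound, let $\overline\bv(s,r)$ be the angular average of $\bv$, with Fourier coefficients $\overline\bv_k(r)$. On $I=(\epsilon,\epsilon+\delta\epsilon/2)$, the one-dimensional trace inequality gives
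\begin{equation}\label{eq:collar}
\sum_k\min\{\epsilon\abs k,\epsilon^2k^2\}\abs{\widehat\V(k)}^2\le C\epsilon\sum_k\int_I\big(\abs{\p_r\overline\bv_k}^2+k^2\abs{\overline\bv_k}^2\big)\,dr\le C\Ln{\nabla\bv}2^2\,.
\end{equation}
Define $\widetilde\bv=\V^{\epsilon-r}(s)$ in $\Sigma$. Its Dirichlet integral over $\Sigma$ is bounded by a constant times the left side of \eqref{eq:collar}, which proves the last assertion.

Next, let $\nu$ be the measure $ds\,d\theta/2\pi$ on $\p\Sigma$. A ball of radius $\rho$ has measure at most $C\min\{\rho,\rho^2/\epsilon\}$, by \eqref{eq:arcs} and the local coordinates. Hence $\sup_{\bx}\int\abs{\bx-\by}^{-1}d\nu(\by)\le C\lambda$. By Schur's test, for $\bm g\in L^2(\nu)$,
\[
\Big|\int\widetilde\bv\cdot\bm g\,d\nu\Big|^2\le\Ln{\nabla\widetilde\bv}2^2\iint\frac{\bm g(\bx)\cdot\bm g(\by)}{4\pi\abs{\bx-\by}}\,d\nu\,d\nu\le C\lambda\Ln{\nabla\bv}2^2\norm{\bm g}_{L^2(\nu)}^2\,.
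\]
Thus $\Ln\V2^2\le C\norm\V_{\X}^2$. Together with \eqref{eq:collar}, this gives the lower bound.
\end{proof}

We record two consequences. First, $R_{\X}=\lambda\LN(\X)^{-1}$. To see this, extend a field $\bu$ with smooth trace $\V(s)$ by $\V(s)$ inside $\Sigma$. The quantity $\nabla\bu:\nabla\bu^{\rm T}-(\dv\bu)^2$ has integral zero over $\R^3$, and it vanishes in $\Sigma$ because $\nabla\bu$ has rank at most one there. So it has integral zero over $\Omega$. By density and polarization, the left side of \eqref{eq:weak} equals $\int_\Omega\nabla\bu:\nabla\bv$, which proves the claim.

Second, by Lemma \ref{lem:div}, the minimizer $\bv$ for $\V$ has a pressure $q$ with $\Ln q2\le C\Ln{\nabla\bv}2$, for which
\begin{equation}\label{eq:S}
\mc S(\bz):=\int_\Omega\big(\nabla\bv:\nabla\bz-q\dv\bz\big)\,d\bx
\end{equation}
vanishes on $D^{1,2}_0(\Omega)$. Thus $\mc S(\bz)$ depends only on the trace of $\bz$. If this trace is $\lambda\U(s)$, then $\mc S(\bz)=a_{\X}(\U,\V)$.

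We next vary the curve. Definition \eqref{eq:form} does not require unit speed. Set
\[
\norm\W_{(h)}=h^{-1}\Ln\W\infty+\Ln{\W_s}\infty+\epsilon\Ln{\W_{ss}}\infty\,.
\]

\begin{lemma}[Dependence on the curve]\label{lem:lip}
There is $c_0>0$ with the following property. Let $\X_0$ be admissible with collar width $h$, and let $\X_1,\X_2\in C^2(\T)$, not necessarily of unit speed, satisfy $\norm{\X_i-\X_0}_{(h)}\le c_0$. Then the tubes $\Sigma(\X_i)$ are embedded, and
\[
\abs{a_{\X_1}(\U,\V)-a_{\X_2}(\U,\V)}\le C\norm{\X_1-\X_2}_{(h)}\norm\U_{\X_0}\norm\V_{\X_0}\,.
\]
\end{lemma}

\begin{proof}
Let $Q_i(s)$ be the smallest rotation taking $(\X_0)_s$ to the direction of $(\X_i)_s$. It is a smooth function of these two vectors. Choose cutoffs $\chi_1,\chi_2$ equal to one for $r\le\epsilon$ and vanishing for $r\ge\epsilon+h/2$ and $r\ge\epsilon+\delta\epsilon/4$ respectively, with $\abs{\chi_1'}\le C/h$ and $\abs{\chi_2'}\le C/\epsilon$. In the coordinates of $\X_0$, define
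\[
\Phi_i(\bx)=\bx+\chi_1(r)(\X_i-\X_0)(s)+\chi_2(r)(Q_i(s)-{\bf I})\bxi\,.
\]
With $\W=\X_1-\X_2$ and $\omega=\norm\W_{(h)}$, we have $\abs{Q_1-Q_2}\le C\abs{\W_s}$ and $\epsilon\abs{(Q_1-Q_2)_s}\le C(\abs{\W_s}+\epsilon\abs{\W_{ss}})$. Hence $\abs{\nabla\Phi_1-\nabla\Phi_2}\le C\omega$, and likewise $\abs{\nabla\Phi_i-{\bf I}}\le Cc_0$. For small $c_0$, each $\Phi_i$ is a bi-Lipschitz diffeomorphism of $\R^3$, equal to the identity outside $B_{3/4}$. It maps every cross section of $\Sigma(\X_0)$ onto the corresponding cross section of $\Sigma(\X_i)$. Since bi-Lipschitz maps preserve the John property, Lemma \ref{lem:div} holds for $\X_i$.

Let $\bv$ be the minimizer for $\V$ outside $\Sigma(\X_2)$. The field $\bv\circ\Phi_2\circ\Phi_1^{-1}$ has trace $\V(s)$ on $\p\Sigma(\X_1)$. Its gradient has $L^2$ norm at most $(1+C\omega)\Ln{\nabla\bv}2$, and its divergence has $L^2$ norm at most $C\omega\Ln{\nabla\bv}2$. Removing the divergence gives $\norm\V_{\X_1}\le(1+C\omega)\norm\V_{\X_2}$. The roles of the curves may be exchanged, and either may be taken to be $\X_0$. The lemma follows by polarization.
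\end{proof}

\subsection{Energetics}
We may now write \eqref{eq:evol} as
\begin{equation}\label{eq:Rform}
R_{\X}\X_t+\F=0\,,\qquad\abs{\X_s}=1\,.
\end{equation}
In particular, $\norm\F_{\X,*}=\norm{\X_t}_{\X}$. Pairing \eqref{eq:Rform} with $\X_t$ and using $\X_s\cdot\X_{ts}=0$, we obtain
\begin{equation}\label{eq:energy}
E(\X(t))+\int_0^t\norm{\X_t}_{\X}^2\,dt'=E(\X(0))\,.
\end{equation}

\section{Global well-posedness}\label{sec:GWP}
Here we prove Theorem \ref{thm:GWP} and Corollary \ref{cor:alt}.

\subsection{Preliminaries}
We use standard interpolation and product estimates on $\T$. In particular, functions in $H^\alpha$, $\alpha>\frac12$, are multipliers on $H^{\pm1/2}$, and
\begin{equation}\label{eq:prod}
\begin{gathered}
\Ln f\infty+\Hn f{1/2}\le C\Ln f2^{2/3}\Hn f{3/2}^{1/3}\,,\\
\Hn{fg}\alpha\le C\big(\Ln f\infty\Hn g\alpha+\Hn f\alpha\Ln g\infty\big)\qquad(\alpha\ge0)\,.
\end{gathered}
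\end{equation}

Let $\be$ be the unit tangent of a curve with energy at most $E_0$. The matrix $A=\int_\T\P^\perp\,ds$ satisfies $A\ge\ell/2$. Indeed, for a unit vector $\bn$, the function $\be\cdot\bn$ has mean zero, so $\abs{\be\cdot\bn}\le\frac1{10}$ on some arc of length $\ell$. For a scalar function $g$, define $\mc Gg$ to be the mean zero function with
\[
(\mc Gg)_s=g\be-\P^\perp A^{-1}\int_\T g\be\,ds\,.
\]
Then $\be\cdot(\mc Gg)_s=g$, and
\begin{equation}\label{eq:G}
\begin{gathered}
\Hn{\mc Gg}{1/2}\le C\Hn g{-1/2}\,,\qquad\Hn{\mc Gg}2\le C\Hn g1\,,\\
\Hn{\mc Gg}{7/2}\le C\big(\Hn g{5/2}+\Hn\be{5/2}\Ln g\infty\big)\,.
\end{gathered}
\end{equation}
Consequently, $H^2$ is the direct sum of $\mc GH^1$ and the tangent space $\mc T=\{\bph\in H^2:\be\cdot\bph_s=0\}$.

\subsection{Tension estimates}
The following lemma does not involve the fluid.

\begin{lemma}[Control by the force]\label{lem:ell}
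Let $\X\in H^{7/2}$ have $E(\X)\le E_0$, and let $\be=\X_s$. If $\U\in H^{7/2}$, $\sigma\in H^{1/2}$, and $\ff=(\U_{sss}-\sigma\be)_s$, then
\begin{equation}\label{eq:ell}
\Hn{\U_{ss}}{3/2}+\Hn\sigma{1/2}\le C\big(\Hn\ff{-1/2}+\Hn{\be\cdot\U_{sss}}{1/2}\big)\,.
\end{equation}
The last term may be replaced by $1$ if $\U=\X$, and by $\Hn{\X_{ss}}{3/2}\Ln{\U_{ss}}2$ if $\U\in\mc T$.
\end{lemma}

\begin{proof}
Let $\bm Z=\U_{sss}-\sigma\be$, with mean $\bm Z_0$. Then $\Hn{\bm Z-\bm Z_0}{1/2}\le C\Hn\ff{-1/2}$, and
\begin{equation}\label{eq:Z}
\U_{sss}=\P^\perp\bm Z+(\be\cdot\U_{sss})\be\,,\qquad\sigma=\be\cdot\U_{sss}-\be\cdot\bm Z\,.
\end{equation}
Integrating the first identity gives $A\bm Z_0=-\int_\T\big(\P^\perp(\bm Z-\bm Z_0)+(\be\cdot\U_{sss})\be\big)\,ds$. This bounds $\bm Z_0$, and \eqref{eq:ell} follows from \eqref{eq:Z}.

If $\U=\X$, then $\be\cdot\U_{sss}=-\abs{\X_{ss}}^2$, whose $H^{1/2}$ norm is at most $C\Hn{\X_{ss}}{3/2}^{2/3}$ by \eqref{eq:prod}. If $\U\in\mc T$, then $\be\cdot\U_{sss}=-2\be_s\cdot\U_{ss}-\be_{ss}\cdot\U_s$, whose $H^{1/2}$ norm is at most
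\[
C\Hn{\X_{ss}}{3/2}^{1/3}\Ln{\U_{ss}}2^{2/3}\Hn{\U_{ss}}{3/2}^{1/3}+C\Hn{\X_{ss}}{3/2}\Ln{\U_{ss}}2\,.
\]
In both cases we conclude by Young's inequality, using $\Hn{\X_{ss}}{3/2}\ge c$.
\end{proof}

\subsection{Linear bounds}
Set
\[
d=\epsilon^{-5/2}\,,\qquad T_0=2E_0d^{-2}=2E_0\epsilon^5\,.
\]
In this subsection and the next, we fix an admissible $\X_0\in H^{7/2}$ and $\tau_0\in H^{1/2}$ such that
\begin{equation}\label{eq:start}
\norm{\F_0}_{\X_0,*}\le d\,,\qquad\text{where }\be=(\X_0)_s\,,\quad\F_0=(\be_{ss}-\tau_0\be)_s\,.
\end{equation}
We abbreviate $R=R_{\X_0}$, $\norm\cdot=\norm\cdot_{\X_0}$, and $\norm\cdot_*=\norm\cdot_{\X_0,*}$. Lemma \ref{lem:bounds} with $h=\delta\epsilon/2$ gives
\begin{equation}\label{eq:sand}
c\epsilon^{1/2}\Hn\V{1/2}\le\norm\V\le C\lambda^{1/2}\Hn\V{1/2}\,,\qquad
c\lambda^{-1/2}\Hn\ff{-1/2}\le\norm\ff_*\le C\epsilon^{-1/2}\Hn\ff{-1/2}\,.
\end{equation}
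Hence, by Lemma \ref{lem:ell} and \eqref{eq:prod},
\begin{equation}\label{eq:X0}
\Hn\be{5/2}+\Hn{\tau_0}{1/2}\le C\lambda^{1/2}d\,,\qquad\Ln{\be_s}\infty\le C\lambda^{1/6}\epsilon^{-5/6}\,.
\end{equation}

For a function $\varphi(t)\ge0$, write $[\varphi]=\big(T_0^{-1}\int_0^{T_0}\varphi^6\,dt\big)^{1/6}$. Let $\mc Y$ be the Banach space of pairs $(\U,\sigma)$ with $\U(0)=0$ and finite norm
\[
N(\U,\sigma)=\big[\norm{\U_t}\big]+\big[\Hn\U{7/2}\big]+\big[\Hn\sigma{1/2}\big]+d\sup_{t\le T_0}\Hn\U2\,.
\]

\begin{lemma}[Linear estimates]\label{lem:lin}
For $\ff\in L^6(0,T_0;H^{-1/2})$, there is a unique $(\bze,\sigma)\in\mc Y$ satisfying
\begin{equation}\label{eq:lin}
R\bze_t+(\bze_{sss}-\sigma\be)_s=\ff\,,\qquad\be\cdot\bze_s=0\,.
\end{equation}
Moreover, $N(\bze,\sigma)\le C\lambda^{1/2}\big[\norm\ff_*\big]$.
\end{lemma}

\begin{proof}
Let $\mc H$ be the closure of $\mc T$ in $H^{1/2}$, with inner product $a_{\X_0}$. The form $\langle\bze_{ss},\bph_{ss}\rangle$ on $\mc T$ is closed, so it defines a self-adjoint operator $\mc A\ge0$ on $\mc H$. Let $\ff_{\mc H}\in\mc H$ represent the restriction of $\ff$ to $\mc H$, so that $\norm{\ff_{\mc H}}\le\norm\ff_*$. By de Simon's maximal regularity theorem \cite{dS}, the solution of $\bze_t+\mc A\bze=\ff_{\mc H}$, $\bze(0)=0$, satisfies
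\[
\big[\norm{\bze_t}\big]+\big[\norm{\mc A\bze}\big]\le C\big[\norm\ff_*\big]\,.
\]
This constant is universal, since it comes from the Mikhlin bounds for the multiplier $i\omega(i\omega+\mc A)^{-1}$, and these are the same for all self-adjoint $\mc A\ge0$. Testing with $\bze_t$ gives $\Ln{\bze_{ss}}2^2\le T_0[\norm\ff_*]^2$. Also $\Ln\bze2\le CT_0[\norm{\bze_t}]$ by \eqref{eq:bounds}. Therefore
\begin{equation}\label{eq:H2}
d\sup_t\Hn\bze2\le C\big[\norm\ff_*\big]\,.
\end{equation}

For a.e.\ $t$, define $\sigma\in H^{-1}$ by $\langle\sigma,g\rangle=\langle\ff-R\bze_t,\mc Gg\rangle-\langle\bze_{ss},(\mc Gg)_{ss}\rangle$. Since $H^2=\mc T\oplus\mc GH^1$, equation \eqref{eq:lin} holds in $H^{-2}$. Thus $\bm Z=\bze_{sss}-\sigma\be\in H^{1/2}$. The identities \eqref{eq:Z}, together with $\be\cdot\bze_{sss}=-2\be_s\cdot\bze_{ss}-\be_{ss}\cdot\bze_s$, show first that $\bze_{sss}\in L^2$, and then that $\bze_{sss},\sigma\in H^{1/2}$. Lemma \ref{lem:ell}, \eqref{eq:sand}, and \eqref{eq:X0} now give
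\[
\Hn{\bze_{ss}}{3/2}+\Hn\sigma{1/2}\le C\lambda^{1/2}\big(\norm\ff_*+\norm{\bze_t}+d\Ln{\bze_{ss}}2\big)\,,
\]
and the estimate follows from \eqref{eq:H2}. For uniqueness, take $\ff=0$ and test with $\bze_t$ to get $\bze=0$. Then $\sigma=0$ by \eqref{eq:ell}.
\end{proof}

\subsection{Local well-posedness}\label{subsec:LWP}
\begin{lemma}[Local well-posedness]\label{lem:LWP}
Under \eqref{eq:start}, equation \eqref{eq:Rform} has a solution on $[0,T_0]$ with data $\X_0$, and $\Ln{\X_{ss}}\infty\le\epsilon^{-9/10}$. Any solution with data $\X_0$ on an interval $[0,T]$, $T\le T_0$, coincides with it.
\end{lemma}

\begin{proof}
We begin with bounds which are uniform in time. Let $(\U,\sigma)\in\mc Y$ have norm $N$. Then $\Hn\U2\le N/d$, and by \eqref{eq:sand}, $\Hn\U{1/2}\le C\epsilon^{-1/2}T_0N\le C\epsilon^2N/d$. Interpolating,
\begin{equation}\label{eq:low}
\Hn\U{7/8}\le C\epsilon^{3/2}N/d\,,\qquad\Hn{\U_s}{17/32}\le C\epsilon^{5/8}N/d\,.
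\end{equation}
Let $\U_j$ be the part of $\U$ with frequencies of size $2^j$. Then
\[
\Ln{\U_j(t)}2^6\le6\int_0^{T_0}\Ln{\U_j}2^5\Ln{\p_t\U_j}2\,dt'\le C2^{-18j}T_0\epsilon^{-1/2}N^6\,.
\]
So $\Ln{\U_j}2\le C(N/d)\min\{2^{-2j},\epsilon^{-7/4}2^{-3j}\}$. Summing with Bernstein's inequality gives
\begin{equation}\label{eq:high}
\Ln{\U_{ss}}\infty\le C\epsilon^{-7/8}N/d\,.
\end{equation}
The sum converges uniformly in $t$, so $\U\in C_tC^2_s$. With $h=\delta\epsilon/2$, \eqref{eq:low} and \eqref{eq:high} yield
\begin{equation}\label{eq:small}
\sup_t\norm\U_{(h)}\le C\epsilon^{1/8}N/d\,.
\end{equation}

We look for a solution $\X=\X_0+\U$, $\tau=\tau_0+\sigma$. The constraint reads $\be\cdot\U_s=-\frac12\abs{\U_s}^2$. Setting $\mc B(\U,\U')=-\frac12\mc G(\U_s\cdot\U'_s)$, we see that it holds exactly when $\bze=\U-\mc B(\U,\U)$ lies in $\mc T$. Equation \eqref{eq:Rform} then becomes \eqref{eq:lin} with
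\begin{equation}\label{eq:rhs}
\ff=-\F_0+(R-R_{\X_0+\U})\U_t+\big((\tau_0+\sigma)\U_s\big)_s-R\,\p_t\mc B(\U,\U)-\p_s^4\mc B(\U,\U)\,.
\end{equation}
Given $(\U,\sigma)$, let $(\bze,\sigma^\sharp)$ solve \eqref{eq:lin} with this $\ff$, and define $\Psi(\U,\sigma)=(\bze+\mc B(\U,\U),\sigma^\sharp)$. Fixed points of $\Psi$ are solutions. We work in the ball of radius $\varrho=C_1\lambda^{1/2}d$, choosing $C_1$ so that $N(\Psi(0))\le\varrho/4$. By \eqref{eq:small}, Lemma \ref{lem:lip} applies throughout this ball.

Let $(\U,\sigma)$ and $(\U',\sigma')$ have norms $N$ and $N'$, and let $\mc B=\mc B(\U,\U')$. By \eqref{eq:low}, $\U_s$ is bounded in $L^\infty$, and as a multiplier on $H^{\pm1/2}$, by $C\epsilon^{5/8}N/d$. Using \eqref{eq:prod}, \eqref{eq:G}, \eqref{eq:sand}, and \eqref{eq:X0}, we obtain
\begin{align*}
\big[\norm{\p_t\mc B}\big]&\le C\lambda^{1/2}\big[\Hn{\U_{ts}\cdot\U'_s+\U_s\cdot\U'_{ts}}{-1/2}\big]\le C\lambda^{1/2}\epsilon^{1/8}NN'/d\,,\\
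\big[\Hn{\mc B}{7/2}\big]+d\sup_t\Hn{\mc B}2&\le C\big(\epsilon^{5/8}+\lambda^{1/2}\epsilon^{5/4}\big)NN'/d\le C\epsilon^{5/8}NN'/d\,,\\
\big[\norm{\p_s^4\mc B}_*\big]&\le C\epsilon^{-1/2}\big[\Hn{\mc B}{7/2}\big]\le C\epsilon^{1/8}NN'/d\,,\\
\big[\norm{(\sigma\U'_s)_s}_*\big]&\le C\epsilon^{-1/2}\big[\Hn{\sigma\U'_s}{1/2}\big]\le C\epsilon^{1/8}NN'/d\,,\\
\big[\norm{(\tau_0\U'_s)_s}_*\big]&\le C\lambda^{1/2}\epsilon^{1/8}N'\,.
\end{align*}
If both pairs lie in the ball, then Lemma \ref{lem:lip} and \eqref{eq:small} also give
\[
\norm{(R_{\X_0+\U}-R_{\X_0+\U'})\V}_*\le C\epsilon^{1/8}d^{-1}N(\U-\U',0)\,\norm\V\,.
\]
These bounds cover every nonconstant term of \eqref{eq:rhs}. By Lemma \ref{lem:lin}, $\Psi$ has Lipschitz constant at most $C\lambda^2\epsilon^{1/8}\le\frac14$ on the ball. It therefore maps the ball into the ball of radius $\varrho/2$ and has a unique fixed point there. The curvature bound follows from \eqref{eq:X0} and \eqref{eq:high}, since $\frac56<\frac78<\frac9{10}$.

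Finally, all of these estimates hold on $[0,t]$ for $t\le T_0$, keeping the factor $T_0^{-1}$ in $[\,\cdot\,]$. For any other solution, the norm of $(\U,\sigma)$ on $[0,t]$ is continuous in $t$ and tends to zero with $t$. As long as it is at most $\varrho$, the solution is a fixed point of $\Psi$, so the norm is at most $\varrho/2$. Hence the solution never leaves the ball, and it agrees with ours.
\end{proof}

\subsection{Global well-posedness}
\begin{proof}[Proof of Theorem \ref{thm:GWP}]
By \eqref{eq:prod}, $\Ln{\X^{\rm in}_{ss}}\infty\le C\epsilon^{-1/2}$, so $\X^{\rm in}$ is admissible. With $\tau_0=0$, \eqref{eq:sand} gives $\norm{\F_0}_*\le C\epsilon^{-2}\le d$. Thus \eqref{eq:start} holds at $t_0=0$.

Suppose that \eqref{eq:start} holds at time $t_n$. Lemma \ref{lem:LWP} extends the solution uniquely to $[t_n,t_n+T_0]$. If $\sep(\X)$ reaches $(2+\delta)\epsilon$ in this interval, we let $T_*$ be the first such time, and (a) holds. Otherwise $\X(t)$ is admissible throughout the interval. By \eqref{eq:energy}, the average of $\norm\F_{\X,*}^2$ over $[t_n+T_0/2,t_n+T_0]$ is at most $2E_0/T_0=d^2$. So \eqref{eq:start} holds again at some $t_{n+1}\ge t_n+T_0/2$. By induction, either (a) holds or the solution is global.

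Suppose it is global. For the rest of the proof, constants may depend on $\epsilon$ and on the solution. By \eqref{eq:energy} and \eqref{eq:bounds}, there are times $t_n\to\infty$ with $\Hn{\F(t_n)}{-1/2}\to0$. By Lemma \ref{lem:ell}, after passing to a subsequence, $\X(t_n)-\bm c_n\to\X_\infty$ in $H^3$ for suitable constants $\bm c_n$, and $\tau(t_n)\to\tau_\infty$ in $L^2$. The limit $\X_\infty\in H^{7/2}$ is an elastica with $\sep(\X_\infty)\ge(2+\delta)\epsilon$, and $E(\X(t))$ decreases to $E_\infty=E(\X_\infty)$.

We use the following \L ojasiewicz--Simon inequality \cite[Theorem 1]{FM}. If an analytic function $\mc E$ on a Hilbert space has a critical point at $0$, with Hessian Fredholm of index zero, then $\abs{\mc E-\mc E(0)}^\theta\le C\norm{\mc E'}$ near $0$ for some $\theta\in[\frac12,1)$. Take $\mc T$ and $\mc G$ relative to $\X_\infty$. By the analytic implicit function theorem, the unit speed curves near $\X_\infty$ in $H^2$ are parameterized by $\psi(\bze)=\X_\infty+\bze+\mc Gg(\bze)$, where $\bze\in\mc T$ and $g(\bze)\in H^1$ solves $g=-\frac12\abs{(\bze+\mc Gg)_s}^2$. The Hessian of $\mc E=E\circ\psi$ at $0$ is $\int(\abs{\bze_{ss}}^2+\tau_\infty\abs{\bze_s}^2)\,ds$, a compact perturbation of a coercive form. Since $D\psi(\bze)\bph$ is tangent to the constraint, $\mc E'(\bze)\bph=\langle\F,D\psi(\bze)\bph\rangle$ for any choice of tension. Hence, while $\X(t)$ lies in a fixed $H^2$ neighborhood of a translate of $\X_\infty$,
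\[
(E-E_\infty)^\theta\le C\Hn\F{-2}\le C\norm{\X_t}_{\X}\,,\qquad\text{and so}\qquad\Hn{\X_t}{1/2}\le-C\frac{d}{dt}(E-E_\infty)^{1-\theta}
\]
by \eqref{eq:energy}. (If $E=E_\infty$ at a finite time, the solution is stationary from then on.) Moreover, for any constant $\bm c$,
\begin{equation}\label{eq:upgrade}
\Ln{(\X-\X_\infty)_{ss}}2^2=2(E(\X)-E_\infty)-2\langle\p_s^4\X_\infty,\X-\X_\infty-\bm c\rangle\,.
\end{equation}
For large $n$, the last two displays show that $\X(t)$ stays in the neighborhood of $\X_\infty+\bm c_n$ for all $t\ge t_n$, and has finite length in $H^{1/2}$. It therefore converges in $H^{1/2}$ to a translate of $\X_\infty$, and in $H^2$ by \eqref{eq:upgrade}. The curves $\X(t)$, $0\le t\le\infty$, are embedded and vary continuously in $C^1$, so they have the same knot type.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alt}]
By Miura's inequality \cite[Theorem 1.1]{Miura}, a closed $H^2$ curve of length one with $E<2\varpi^*$ is embedded. The curves with $E\le E_0<2\varpi^*$ form a compact set in $C^1$ modulo translations, so $\sep$ has a positive lower bound on them. For small $\epsilon$, this and \eqref{eq:energy} exclude (a).

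By the classification of Langer and Singer \cite{LS}, every nonplanar closed elastica is embedded and lies on a torus of revolution. An embedded closed elastica is therefore an unknot or a torus knot. This excludes (b) for all other knot types.
\end{proof}

\section{Convergence to resistive force theory dynamics}
\subsection{Setup}
We work under the hypotheses of Theorem \ref{thm:conv}, with $E_0=E(\X^{\rm in})$ and $\delta=1$. Constants may now depend on $\X^{\rm in}$ and $T$. By \cite{AO}, in the form recalled in \cite[section 1.2]{Ohm26}, we have $\Y\in C_tH^4_s\cap L^2_tH^6_s$ on $[0,T]$. The constraint gives the equation
\begin{equation}\label{eq:tauY}
2(\tau_Y)_{ss}-\abs{\Y_{ss}}^2\tau_Y=\abs{\Y_{sss}}^2-\tfrac72\p_s^2\abs{\Y_{ss}}^2\,,
\end{equation}
whose left side is invertible because $\int\abs{\Y_{ss}}^2\ge4\pi^2$. Hence $\tau_Y\in C_tH^2_s\cap L^2_tH^4_s$, and
\begin{equation}\label{eq:Yreg}
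\Y_t\,,\ \F_Y\in C_tL^2_s\cap L^2_tH^2_s\,.
\end{equation}

For both choices of $\mc L_\epsilon$, we write $M_{\X}=\lambda^{-1}\mc L_\epsilon(\X)$ and $R_{\X}=M_{\X}^{-1}$, and define $a_{\X}$, $\norm\cdot_{\X}$, and $\norm\cdot_{\X,*}$ from $R_{\X}$ as before. Let $a^0_{\Y}(\U,\V)=\langle R^0_{\Y}\U,\V\rangle$. For $\LN$, we take $\X$ to be the solution of Theorem \ref{thm:GWP} and restrict to $t\le T_*$ for now. The differences $\W=\X-\Y$ and $\sigma=\tau-\tau_Y$ satisfy $\W(0)=0$ and
\begin{equation}\label{eq:W}
R_{\X}\W_t+(\W_{sss}-\sigma\X_s)_s=(\tau_Y\W_s)_s+\bm r\,,\qquad\bm r=(R^0_{\Y}-R_{\X})\Y_t\,.
\end{equation}

\subsection{Operator difference}
\begin{proposition}[Stability and consistency]\label{prop:op}
For both choices of $\mc L_\epsilon$, there is $c_1>0$ such that, uniformly in $t$ and in small $\epsilon$,
\begin{align}
c\Ln\V2\le\norm\V_{\Y}&\le C\Hn\V{1/2}\,,\label{eq:P1}\\
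\abs{(a_{\X}-a_{\Y})(\U,\V)}&\le C\big(\Hn\W2+\epsilon^{1/10}\big)\norm\U_{\Y}\norm\V_{\Y}\quad\text{if }\Hn\W2\le c_1\,,\label{eq:P2}\\
\abs{(a_{\Y}-a^0_{\Y})(\U,\V)}&\le C\lambda^{-1}\Hn\U2\norm\V_{\Y}\,.\label{eq:P3}
\end{align}
\end{proposition}

It is essential that \eqref{eq:P3} has a full factor $\lambda^{-1}$ while $\V$ is measured only by its dissipation.

\begin{proof}[Proof for $\LN$]
The curves $\Y(t)$ form a compact family of embedded $C^2$ curves. For small $\epsilon$ they are admissible, with a common collar width $h$ independent of $\epsilon$. Thus \eqref{eq:P1} follows from Lemma \ref{lem:bounds}. Estimate \eqref{eq:P2} follows from Lemma \ref{lem:lip}, since $\epsilon\Ln{\W_{ss}}\infty\le2\epsilon^{1/10}$ by Theorem \ref{thm:GWP}.

For \eqref{eq:P3}, we use the classical planar flow around a translating disk in each cross section. In the coordinates of $\Y$, let $\be=\Y_s(s)$, $\bn=\bxi/r$, $\U=\U(s)$, and
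\[
\bw_0=\log(1/r)\,\U-\Big(1-\frac{\epsilon^2}{r^2}\Big)\Big(\frac12\P^\perp\U-(\U\cdot\bn)\bn\Big)\,,\qquad p_0=\frac{2\,\U\cdot\bn}r\,.
\]
Let $\nabla^\perp$ and $\dv^\perp$ denote derivatives within a normal plane, and set $S=\nabla^\perp\bw_0-p_0\P^\perp$. In each such plane, the axial part of $\bw_0$ is harmonic, and the normal part is the sum of a Stokeslet, a potential dipole, and a constant. Direct computation gives
\begin{equation}\label{eq:planar}
\dv^\perp\bw_0=0\,,\quad\dv^\perp S=0\,,\quad\bw_0|_{r=\epsilon}=\lambda\U\,,\quad-\epsilon\int_0^{2\pi}S\bn|_{r=\epsilon}\,d\theta=2\pi\U+2\pi\P^\perp\U=R^0_{\Y}\U\,.
\end{equation}
Let $\chi(r)$ be a fixed cutoff, equal to one for $r\le h/2$ and zero for $r\ge h$. Put $\bw=\chi\bw_0$ and $p=\chi p_0$. If $(\bv,q)$ is the flow associated with $\V$, then by \eqref{eq:S} and $\dv\bv=0$,
\[
a_{\Y}(\U,\V)=\int_\Omega\big((\nabla\bw-p{\bf I}):\nabla\bv-q\dv\bw\big)\,d\bx\,.
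\]
Writing $\p_{\be}=\be\cdot\nabla$, we have
\[
\nabla\bw-p{\bf I}=\chi S+\bw_0\otimes\nabla\chi+\chi(\p_{\be}\bw_0)\otimes\be-p\,\be\otimes\be\,.
\]
In the first term, we split $d\bx=d\bxi\,ds+(1-J^{-1})\,d\bx$ and integrate the $d\bxi\,ds$ part by parts in each plane, using \eqref{eq:planar}. In the last term, we integrate by parts in $\Omega$. This produces no boundary term, since $\be$ is tangent to $\p\Sigma$. The result is
\begin{equation}\label{eq:resid}
(a_{\Y}-a^0_{\Y})(\U,\V)=\int_\Omega\big(G:\nabla\bv+\bm b\cdot\bv-q\dv\bw\big)\,d\bx\,,
\end{equation}
where
\[
G=\bw_0\otimes\nabla\chi+\chi(\p_{\be}\bw_0)\otimes\be+(1-J^{-1})\chi S\,,\qquad\bm b=\dv(p\,\be\otimes\be)-J^{-1}S\nabla\chi\,.
\]
Normalize $\Hn\U2=1$, so that $\norm\U_{C^1}\le C$. We have $\p_{\be}r=0$, $\abs{\p_{\be}\bn}+\abs{\nabla\be}\le C$, $\abs{1-J^{-1}}\le Cr$, and $\abs S\le C/r$. Together with $\dv^\perp\bw_0=0$, these give
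\[
\abs G+\abs{\dv\bw}\le C\log(1/r)\,,\qquad\abs{\bm b}\le C/r\,.
\]
Extend these three functions by zero outside $\{\epsilon<r<h\}$. Then $G$ and $\dv\bw$ are bounded in $L^2\cap L^4$, and $\bm b$ is bounded in $L^{6/5}\cap L^{12/7}$, uniformly in $\epsilon$.

The Cauchy--Schwarz inequality in \eqref{eq:resid} would give only the factor $\lambda^{-1/2}$. To gain the other half, solve the whole space problem
\[
-\Delta\bz+\nabla p_z=\bm b-\dv G\,,\qquad\dv\bz={\bf 1}_\Omega\dv\bw\qquad\text{in }\R^3\,.
\]
By the Calder\'on--Zygmund and Hardy--Littlewood--Sobolev inequalities, $\nabla\bz$ and $p_z$ are bounded in $L^2\cap L^4$. Hence $\bz$ is bounded in $L^6\cap L^\infty$. Testing with the extension $\widetilde\bv$ of Lemma \ref{lem:bounds}, we rewrite the right side of \eqref{eq:resid} as
\[
\mc S(\bz)+\int_\Sigma\big(\nabla\bz:\nabla\widetilde\bv-p_z\dv\widetilde\bv\big)\,d\bx\,.
\]
The integral over $\Sigma$ is at most $C\abs\Sigma^{1/4}\Ln{\nabla\bv}2\le C\epsilon^{1/2}\Ln{\nabla\bv}2$. Since $\mc S$ depends only on the trace, $\mc S(\bz)=\mc S(\eta\bz)$ with $\eta$ as in \eqref{eq:eta}. Moreover, in $\Omega$,
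\[
\Ln{\nabla(\eta\bz)}2\le\Ln{\nabla\eta}2\Ln\bz\infty+\Ln\eta4\Ln{\nabla\bz}4\le C\lambda^{-1/2}\,.
\]
So \eqref{eq:resid} is bounded by $C\lambda^{-1/2}\Ln{\nabla\bv}2=C\lambda^{-1}\norm\V_{\Y}$.
\end{proof}

\begin{proof}[Proof for $\LB$]
Let $c_{\rm t}=1/2\pi$, $c_{\rm n}=1/4\pi$, and $\langle k\rangle=1+\abs k$. The small argument expansions of the Bessel functions in \eqref{eq:mult} give $m^j_\epsilon(k)=c_j\lambda+\kappa^j(k)+o(1)$ as $z\to0$, where, with $\gamma$ denoting Euler's constant,
\begin{equation}\label{eq:kappa}
\kappa^{\rm t}(k)=-c_{\rm t}\big(\log(\pi\abs k)+\gamma+\tfrac12\big)\,,\qquad\kappa^{\rm n}(k)=-c_{\rm n}\big(\log(\pi\abs k)+\gamma-\tfrac12\big)\,.
\end{equation}
We set $\kappa^j(0)=0$. We also have $cz\le m^j_\epsilon(k)^{-1}\le C(1+z)$ for $k\ne0$; see \cite[Proposition 1.4]{MO} and \cite[Lemma 2.2]{Ohm26}. Together these show that, for all $k$,
\begin{equation}\label{eq:mbds}
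\frac c{w(k)}\le\frac{m^j_\epsilon(k)}\lambda\le\frac C{w(k)}\,,\qquad\abs{m^j_\epsilon(k)-c_j\lambda}\le C\log(1+\langle k\rangle)\,,
\end{equation}
where $w(k)=\lambda/\log\big(1+(\epsilon\langle k\rangle)^{-1}\big)$. As functions of $\abs k$, $w$ is increasing and $w/\langle k\rangle$ is decreasing. In particular, $c\le w\le C\langle k\rangle$.

Let $\norm\V_w^2=\sum_kw(k)\abs{\widehat\V(k)}^2$, with dual norm $\norm\cdot_{1/w}$. The monotonicity properties give $w(k)^{1/2}\le w(j)^{1/2}(1+\langle k-j\rangle/\langle j\rangle)$. By Young's convolution inequality,
\[
\norm{g\V}_w\le\norm{\widehat g}_{\ell^1}\norm\V_w+C\Hn g1\norm{\langle\cdot\rangle^{-1}w^{1/2}\widehat\V}_{\ell^1}\le C\Hn g1\norm\V_w\,.
\]
The same bound holds in $\norm\cdot_{1/w}$ by duality. Therefore $\langle M_{\X}\ff,\ff\rangle$, which is comparable to $\norm{\P\ff}_{1/w}^2+\norm{\P^\perp\ff}_{1/w}^2$, is comparable to $\norm\ff_{1/w}^2$. It follows that $\norm\cdot_{\X}$ and $\norm\cdot_{\Y}$ are uniformly equivalent to $\norm\cdot_w$, which gives \eqref{eq:P1}.

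The product bound also gives $\norm{(M_{\X}-M_{\Y})\ff}_w\le C\Hn\W2\norm\ff_{1/w}$. Then \eqref{eq:P2} follows from $R_{\X}-R_{\Y}=R_{\X}(M_{\Y}-M_{\X})R_{\Y}$. Finally, \eqref{eq:mbds} gives $\norm{(M_{\Y}-M^0_{\Y})\ff}_w\le C\lambda^{-1}\Hn\ff1$, and \eqref{eq:P3} follows from $R_{\Y}-R^0_{\Y}=R_{\Y}(M^0_{\Y}-M_{\Y})R^0_{\Y}$.
\end{proof}

\subsection{Energy bound for the curve difference}
\begin{proof}[Proof of Theorem \ref{thm:conv}]
Decrease $c_1$ so that $\Hn\W2\le c_1$ makes $\norm\cdot_{\X}$ and $\norm\cdot_{\Y}$ uniformly equivalent and, in the case of $\LN$, implies $\sep(\X)\ge\frac12\min_t\sep(\Y)>3\epsilon$. We work on the maximal time interval, starting at $0$, on which $\Hn\W2\le c_1$. Let
\[
\Theta=\big(1+\Hn{\Y_t}2\big)\big(\Hn\W2+\lambda^{-1}\big)\,.
\]
Proposition \ref{prop:op} and the $H^1$ bound on $\tau_Y$ give
\begin{equation}\label{eq:r}
\norm{\bm r}_{\Y,*}+\norm{(\tau_Y\W_s)_s}_{\Y,*}\le C\Theta\,.
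\end{equation}

We first bound the tension difference. Since both curves have unit speed,
\[
\X_s\cdot\W_{sss}=-2\Y_{ss}\cdot\W_{ss}-\abs{\W_{ss}}^2-\W_s\cdot\Y_{sss}\,.
\]
By \eqref{eq:prod}, this has $H^{1/2}$ norm at most $\vartheta\Hn{\W_{ss}}{3/2}+C_\vartheta\Hn\W2$ for any $\vartheta>0$. Apply \eqref{eq:ell} to \eqref{eq:W}, and note that $\Hn\cdot{-1/2}\le C\norm\cdot_{\Y,*}$ by \eqref{eq:P1}. We obtain
\begin{equation}\label{eq:Well}
\Hn\W{7/2}+\Hn\sigma{1/2}\le C\big(\norm{\W_t}_{\Y}+\Theta\big)\,.
\end{equation}

Next we pair \eqref{eq:W} with $\W_t$. The constraints give $\X_s\cdot\W_{ts}=-\W_s\cdot\Y_{ts}$, so
\[
\frac12\frac d{dt}\Ln{\W_{ss}}2^2+\norm{\W_t}_{\X}^2=\int_\T\sigma\,\W_s\cdot\Y_{ts}\,ds+\big\langle(\tau_Y\W_s)_s+\bm r,\W_t\big\rangle\le C\Theta\big(\norm{\W_t}_{\Y}+\Theta\big)
\]
by \eqref{eq:r} and \eqref{eq:Well}. Also $\frac d{dt}\Ln\W2^2\le C\Theta\norm{\W_t}_{\Y}$ by \eqref{eq:P1}. Thus $E_W=\Ln\W2^2+\Ln{\W_{ss}}2^2$ satisfies
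\[
\frac{d}{dt}E_W+c\norm{\W_t}_{\Y}^2\le C\big(1+\Hn{\Y_t}2^2\big)\big(E_W+\lambda^{-2}\big)\,,\qquad E_W(0)=0\,.
\]
By \eqref{eq:Yreg} and Gr\"onwall's inequality,
\begin{equation}\label{eq:final}
\sup_t\Hn\W2^2+\int\big(\norm{\W_t}_{\Y}^2+\Theta^2\big)\,dt\le C\lambda^{-2}\,.
\end{equation}
For small $\epsilon$, this gives $\Hn\W2\le c_1/2$. By continuity and Theorem \ref{thm:GWP}, the interval is all of $[0,T]$, and $T_*>T$ in the case of $\LN$. The theorem follows from \eqref{eq:final}, \eqref{eq:Well}, and \eqref{eq:P1}.
\end{proof}

\subsection{Optimality of the rate}
We need the next term in the expansion of $\mc L_\epsilon$. For both maps and for $\ff\in H^2$,
\begin{equation}\label{eq:K}
\lambda(M_{\Y}-M^0_{\Y})\ff\to\mc K\ff\qquad\text{in }L^2\text{ as }\epsilon\to0\,,
\end{equation}
for an operator $\mc K$ depending on $\Y(t)$. For $\LB$, this holds with $\mc K=\P\,T_{\kappa^{\rm t}}\P+\P^\perp T_{\kappa^{\rm n}}\P^\perp$, by \eqref{eq:kappa}, \eqref{eq:mbds}, and dominated convergence. For $\LN$, the slender body error estimate of \cite{MOS} states that $\Ln{\LN\ff-\lambda M^0_{\Y}\ff-\mc K\ff}2\le C\epsilon\lambda^{3/2}\norm\ff_{C^1}$, where $\mc K$ is the Keller--Rubinow operator
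\begin{equation}\label{eq:KR}
\begin{aligned}
8\pi\mc K\ff(s)&=\big({\bf I}-3\P-2\log(\pi/4)({\bf I}+\P)\big)\ff(s)\\
&\quad+\int_\T\Big[\Big(\frac{\bf I}{\abs{\bm D}}+\frac{\bm D\otimes\bm D}{\abs{\bm D}^3}\Big)\ff(s')-\frac{\pi({\bf I}+\P(s))}{\abs{\sin\pi(s-s')}}\ff(s)\Big]\,ds'
\end{aligned}
\end{equation}
and $\bm D=\Y(s)-\Y(s')$. Define $\beta(t)=\langle\mc K\F_Y,\F_Y\rangle$ for a.e.\ $t$.

\begin{lemma}[Obstruction to faster convergence]\label{lem:obs}
If $\lambda\W\to0$ in $L^2_tL^2_s$ along a sequence $\epsilon\to0$, then $\beta=0$ a.e.\ on $[0,T]$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:conv} and interpolation, $\lambda\W\to0$ in $L^2_tH^2_s$ and $\lambda\W_t\rightharpoonup0$ in $L^2_tL^2_s$. Pair \eqref{eq:W} with $\lambda\Y_t$. Using $\X_s\cdot\Y_{ts}=\W_s\cdot\Y_{ts}$ and $R_{\X}\Y_t=R^0_{\Y}\Y_t-\bm r$, we find
\begin{align*}
\lambda(a^0_{\Y}-a_{\Y})(\Y_t,\Y_t)&=\langle\lambda\W_t,R^0_{\Y}\Y_t\rangle-\lambda\langle\bm r,\W_t\rangle+\langle\lambda\W_{ss},\Y_{tss}\rangle\\
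&\quad+\int_\T(\tau_Y+\sigma)\,\lambda\W_s\cdot\Y_{ts}\,ds+\lambda(a_{\X}-a_{\Y})(\Y_t,\Y_t)\,.
\end{align*}
Each term on the right tends to zero weakly in $L^1(0,T)$. For the first and third, this follows from \eqref{eq:Yreg}. The second is $O(\lambda^{-1})$ in $L^1_t$ by \eqref{eq:r} and \eqref{eq:final}. For the fourth, we use in addition that $\sigma\to0$ in $L^2_tL^2_s$ while $\lambda\W$ is bounded in $L^\infty_tH^2_s$. For the fifth, we use \eqref{eq:P1}, \eqref{eq:P2}, and $\Y_t\in L^4_tH^{1/2}_s$.

To evaluate the left side, let $\ff=R^0_{\Y}\Y_t=-\F_Y$ and $\V=(M_{\Y}-M^0_{\Y})\ff=M_{\Y}\ff-\Y_t$. Then $a_{\Y}(\V,\cdot)=(a^0_{\Y}-a_{\Y})(\Y_t,\cdot)$, so $\norm\V_{\Y}\le C\lambda^{-1}\Hn{\Y_t}2$ by \eqref{eq:P3}. By \eqref{eq:K}, for a.e.\ $t$,
\[
\lambda(a^0_{\Y}-a_{\Y})(\Y_t,\Y_t)=\lambda\langle\ff,\V\rangle-\lambda\norm\V_{\Y}^2\to\beta(t)\,.
\]
This expression is dominated by $C\Hn{\Y_t}2^2$, so it converges in $L^1(0,T)$. Hence $\beta=0$.
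\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
By Lemma \ref{lem:obs}, it suffices to show that $\beta(t)<0$ for a.e.\ small $t$.

In case (i), the symbols \eqref{eq:kappa} are strictly negative for $k\ne0$. So $\beta<0$ unless $\P\F_Y$ and $\P^\perp\F_Y$ are both constant in $s$. In that event $\F_Y=0$, because $\F_Y$ has mean zero. But $\F_Y(0)\ne0$, and $\F_Y$ is continuous in $L^2$.

In case (ii), for small $t$ we have $\Hn{\Y_{ss}}1\le2K$ and $\abs{\Y}_\star\ge m/2$. In the rest of the proof, constants depend only on $K$ and $m$. The operator
\[
\Lambda\ff(s)=\int_\T\frac{\pi(\ff(s)-\ff(s'))}{\abs{\sin\pi(s-s')}}\,ds'
\]
has symbol $\Lambda(k)=4\sum_{j=1}^{\abs k}(2j-1)^{-1}$, which increases to infinity with $\abs k$. By \eqref{eq:KR}, $8\pi\mc K+({\bf I}+\P)\Lambda$ is the sum of a bounded multiplication operator and an operator with bounded kernel. The matrix $H=({\bf I}+\P)^{1/2}$ is Lipschitz in $s$, so its commutator with $\Lambda$ also has a bounded kernel. Therefore, for every integer $n\ge1$,
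\[
8\pi\langle\mc K\ff,\ff\rangle\le-\langle\Lambda H\ff,H\ff\rangle+C\Ln\ff2^2\le\big(C-\Lambda(n)\big)\Ln\ff2^2+Cn^2\Lambda(n)\Hn\ff{-1}^2\,.
\]
Fixing $n$ large, we find $N_1=N_1(K,m)$ such that $\langle\mc K\ff,\ff\rangle<0$ whenever $\Ln\ff2>N_1\Hn\ff{-1}$.

By \eqref{eq:tauY}, $\Hn{\tau_Y(0)}1\le C$. Hence $\Hn{\F_Y(0)}{-1}\le C$ and $\Ln{\F_Y(0)}2\ge\Ln{\X^{\rm in}_{ssss}}2-C$. If $\Ln{\X^{\rm in}_{ssss}}2$ is large enough, then $\Ln{\F_Y}2>N_1\Hn{\F_Y}{-1}$ at $t=0$, and by continuity for small $t$. Thus $\beta<0$ there.
\end{proof}

\end{document}
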